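\documentclass[a4paper,cleveref,autoref,thm-restate]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\title{Regularity Problem for Deterministic Reduction Automata}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Tree languages}
\keywords{Tree automata with constraints, reduction automata,
  regularity, regular separability}

\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\he}{ht}
\DeclareMathOperator{\sta}{st}
\DeclareMathOperator{\eqp}{eq}
\newcommand{\N}{\mathbb N}

\begin{document}
\maketitle

\begin{abstract}
  Reduction automata are tree automata that may test subtrees for
  disequality without restriction, and for equality a bounded number of
  times along each path.  In this paper, it is shown that regularity of
  the language of a deterministic reduction automaton is decidable in
  elementary time.  This also holds if equality tests between brothers
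  are unrestricted.  More precisely, an explicit bound is proved on the
  number of states of an equivalent finite tree automaton, whenever one
  exists.  In contrast, regular separability of two deterministic
  reduction automata is shown to be undecidable.
\end{abstract}

\section{Introduction}
Finite tree automata and the \emph{regular tree languages} that they
accept are a basic tool in term rewriting, automated deduction, and
verification~\cite{tata}.  They describe the instances of a term in
which no variable is repeated, but they fail already on the instances
of~$\sigma(x,x)$.  For this reason, automata whose rules can require
subtrees to be equal or different have been studied since the work of
\textsc{Mongy}~\cite{mongy}.  If such tests are not restricted, then
even emptiness is undecidable.

Two restrictions with a decidable emptiness problem have become
standard.  The automata of \textsc{Bogaert} and
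\textsc{Tison}~\cite{bt92} only compare brothers.  The \emph{reduction
  automata} of \textsc{Dauchet}, \textsc{Caron}, and
\textsc{Coquid\'e}~\cite{dcc95} compare subtrees at arbitrary fixed
positions, but use boundedly many equalities along each path.  Their
deterministic version is closed under the \textsc{Boolean} operations
and yields the decidability of the first-order theory of encompassment.
The two restrictions were merged in the \emph{generalized reduction
  automata} of~\cite{cccdj94}.

The \emph{regularity problem} asks whether the tests of a given
automaton can be dispensed with.  It is decidable for the ground normal
forms of a rewrite system~\cite{hh93,kt95,vg92}, which answered a
question of \textsc{Comon} and \textsc{Dauchet}, and for automata with
tests between brothers~\cite{bst99}.  \textsc{Godoy} and
\textsc{Gim\'enez}~\cite{gg13} proved it decidable for homomorphic
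images of regular tree languages.  This HOM-problem is
EXPTIME-complete~\cite{cggr16}, and its $\N$-weighted version was solved
by \textsc{Maletti}, \textsc{N\'asz}, and \textsc{Paul}~\cite{mnp23}.
On the other hand, the set of all trees~$\sigma(t,\sigma(u,u))$
with~$t \in L$ and arbitrary~$u$ is regular if and only if $L$~is empty.
Hence regularity is undecidable for deterministic automata with
unrestricted tests~\cite{tata,mongy} and for nondeterministic reduction
automata~\cite{jrv08}.  Deterministic reduction automata lie between
these positive and negative results.  To the best of our knowledge,
their regularity problem has remained open.

We prove that it is decidable in elementary time, even for deterministic
generalized reduction automata.  This contains the decidability results
for normal forms and for tests between brothers, and extends them to all
\textsc{Boolean} combinations of such languages.  The difficulty is that
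an equality test on large subtrees need not destroy regularity, because
the trees that fail the test may be accepted by means of other tests,
which may overlap the first.  We therefore have to pump a tree while
preserving two runs: its own run, and the run that results when one of
its subtrees is made different from all its copies.  This leads to a
bound on the size of an equivalent finite tree automaton, in the manner
of \textsc{Stearns}' regularity test for deterministic pushdown
automata~\cite{stearns}.  Finally, we show that the result does not
extend to regular separability, which is undecidable even if only one
rule with equality tests is used along each path.

\section{Preliminaries}
We write~$\N$ for the set of nonnegative integers and~$[k]$
for~$\{1,\dotsc,k\}$.  A function is \emph{elementary} if it is bounded
by a tower of exponentials of fixed height.

\subsection*{Terms, Trees, and Contexts}
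Let $\Sigma$ be a ranked alphabet with at least one constant.
\emph{Terms} are built from~$\Sigma$ and a countable set of variables.
A term without variables is \emph{ground} and is called a \emph{tree}.
The set~$\pos(P)$ of positions of a term~$P$ consists of words over the
positive integers, and $\varepsilon$~is the root.  We write $P(u)$~for
the label at~$u$, $P|_u$~for the subterm at~$u$, and $P[R]_u$~for the
result of replacing that subterm by~$R$.  The height~$\he(P)$ is the
maximal length of a position.  Two words are \emph{parallel} if neither
is a prefix of the other.

The term~$P[x \gets R]$ is obtained by replacing every occurrence of the
variable~$x$ by~$R$.  If $P$ contains no variable other than~$y$, then
we abbreviate~$P[y \gets R]$ by~$P[R]$.  An \emph{assignment}~$\theta$
maps variables to trees, and $P\theta$~is the resulting \emph{instance}
of~$P$.  We call~$\theta$ \emph{generic} for~$P$ if it maps distinct
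subterms of~$P$ to distinct trees.

\begin{lemma}
  \label{lm:generic}
  Let $P$ be a term.
  \begin{enumerate}
  \item If the tree~$s$ is not a subterm of~$P$, then the
    substitution~$[y \gets s]$ is injective on the subterms of~$P$.
  \item Given an infinite set~$Y_y$ of trees for each variable~$y$
    of~$P$, there is an assignment~$\eta$ that is generic for~$P$ and
    satisfies~$y\eta \in Y_y$ for all these~$y$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Suppose that two distinct subterms become equal, and take a shortest
  position at which their labels differ.  One of them has~$y$ there, and
  the other has a subterm~$R \neq y$ with~$R[y \gets s] = s$.  By
  comparing heights, $y$~does not occur in~$R$.  Hence $s = R$ is a
  subterm of~$P$.  For the second item, substitute the variables one at
  a time and always choose a value that is not a subterm of the current
  term.
\end{proof}

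A \emph{context}~$C$ is a term with exactly one variable occurrence.
Two trees $s$~and~$s'$ are \emph{equivalent} for a tree language~$L$ if
$C[s] \in L \iff C[s'] \in L$ for all contexts~$C$.  The
\textsc{Myhill}--\textsc{Nerode} theorem~\cite{tata} states that $L$~is
regular if and only if there are finitely many equivalence classes.
Their number is then the least number of states of a complete
deterministic bottom-up tree automaton~(DTA) for~$L$.

\subsection*{Reduction Automata}
A \emph{test} is a pair~$(p,p')$ of parallel words.  It \emph{holds} in
a term~$P$ if $p,p' \in \pos(P)$ and~$P|_p = P|_{p'}$.  It is a
\emph{brother test} if $p$~and~$p'$ both have length~$1$.

An \emph{automaton with tests} is a tuple~$A = (Q,\Sigma,F,\Delta)$,
where $Q$~is a finite set of states, $F \subseteq Q$ is the set of final
states, and $\Delta$~is a finite set of rules
\[ \sigma(q_1,\dotsc,q_k) \xrightarrow{E,\,N} q \]
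with a symbol~$\sigma$ of rank~$k$, states~$q_1,\dotsc,q_k,q$, and
finite sets $E$~and~$N$ of tests.  Such a rule \emph{applies} to a
tree~$t = \sigma(t_1,\dotsc,t_k)$ if each~$t_i$ reaches~$q_i$, every
test of~$E$ holds in~$t$, and no test of~$N$ holds in~$t$.  In this case
$t$~\emph{reaches}~$q$.  The language~$L(A)$ consists of the trees that
reach a final state.

\begin{definition}[cf.~\cite{cccdj94,dcc95}]
  The automaton~$A$ is a \emph{deterministic generalized reduction
    automaton}~(DRA) if every tree reaches exactly one state, and there
  is a \emph{level} mapping~$\lambda \colon Q \to \{0,\dotsc,\ell\}$
  such that for every rule as above and every~$i \in [k]$
  \begin{itemize}
  \item $\lambda(q) \geq \lambda(q_i)$, and
  \item $\lambda(q) > \lambda(q_i)$ if $E$~contains a test that is not a
    brother test.
  \end{itemize}
\end{definition}

We may assume~$\ell \leq |Q|$.  If every tree reaches \emph{at most} one
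state, then we obtain a DRA by adding a sink state of a new highest
level, which receives all combinations of states and test outcomes that
no rule covers.  DRA are closed under complement by exchanging the final
states, and under intersection by the product construction, in which the
levels are added.  Every DTA is a DRA.

\begin{example}
  \label{ex:enc}
  A tree \emph{encompasses} a term if one of its subtrees is an instance
  of that term.  Let $\alpha$,~$\gamma$, and~$\sigma$ have ranks
  $0$,~$1$, and~$2$.  The trees that encompass~$\sigma(x,\gamma(x))$ are
  accepted by a DRA with a state~$q$ of level~$0$ and a final state~$f$
  of level~$1$.  Its rules are
  \[ \alpha \to q, \qquad \gamma(q) \to q, \qquad
    \sigma(q,q) \xrightarrow{1 \neq 21} q, \qquad
    \sigma(q,q) \xrightarrow{1 = 21} f, \]
  together with rules that propagate~$f$.  This language is not regular,
  since it contains~$\sigma(\gamma^i(\alpha),\gamma^{j+1}(\alpha))$ if
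  and only if~$i = j$.  Now add all trees that encompass
  $\sigma(\gamma(x),y)$ or~$\sigma(\sigma(x,y),z)$.  The product DRA
  still uses the equality~$1 = 21$ on arbitrarily tall subtrees.
  Nevertheless its language is regular, because the
  term~$\sigma(x,\gamma(x))$ can now be replaced
  by~$\sigma(\alpha,\gamma(\alpha))$.
\end{example}

Until the end of Section~\ref{sec:decision} we fix a DRA~$A$.  We
write~$\sta(t)$ for the state that $t$~reaches.  For every tree~$t$ we
fix one rule that applies to it, and we denote its sets of tests by
$E(t)$~and~$N(t)$.  Let $m \geq 2$ bound the ranks in~$\Sigma$, and let
$h \geq 1$ bound the lengths of the words in the tests of~$A$.  Let
$W$~be the set of words over~$[m]$ of length at most~$h$, and
let~$c = |W|$.  The \emph{pattern} of a term~$P$ is
\[ \eqp(P) = \bigl\{ (p,p') \in W^2 \bigm| p,p' \in \pos(P),\;
  P|_p = P|_{p'} \bigr\} \enspace. \]
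Its pairs~$(p,p)$ record the set~$W \cap \pos(P)$.  A term is
\emph{deep} if its variables only occur at positions of length at
least~$h$.  A deep term has the same positions in~$W$ as each of its
instances.  Thus, for every deep term~$P$,
\begin{equation}
  \label{eq:deep}
  \eqp(P\eta) = \eqp(P) \subseteq \eqp(P\theta) \qquad
  \text{if $\eta$ is generic for~$P$ and $\theta$ is arbitrary.}
\end{equation}

\section{Pumping in the Presence of Overlapping Equalities}
\label{sec:pumping}
If we change a subtree, then we must also change all the copies on which
the run relies.  We record these copies as the occurrences of a variable
in a term.  Since we will have to preserve the equalities of two runs,
we allow more equalities to be recorded than the rules require.

\begin{definition}
  A \emph{selection}~$e$ assigns to every tree~$r$ a set~$e(r)$ of tests
  with $E(r) \subseteq e(r) \subseteq \eqp(r)$.  The tree~$r$ is
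  \emph{heavy} if $e(r)$~contains a test that is not a brother test.
  The \emph{load} of a tree~$t$ is the maximal number of positions~$u$
  on a single path from the root to a leaf for which $t|_u$~is heavy.
  The selection is \emph{$d$-bounded} if every tree has load at
  most~$d$.

  An \emph{$e$-cover} of a tree~$t$ is a pair~$(P,\theta)$ such that
  $P\theta = t$ and $e(S\theta) \subseteq \eqp(S)$ for every subterm~$S$
  of~$P$ that is not a variable.
\end{definition}

By the conditions on the levels, $E$~is an $\ell$-bounded selection.
Every $e$-cover is an $E$-cover.

\begin{example}
  Let $t = \sigma(\sigma(r,\gamma(r)),\gamma(r))$ with
  $e(t) = \{(12,2)\}$ and~$e(t|_1) = \{(1,21)\}$.  The
  term~$\sigma(\sigma(x,y),y)$ respects the test at the root but not the
  overlapping test below it.  The
  term~$\sigma(\sigma(x,\gamma(x)),\gamma(x))$ with~$x\theta = r$ is an
  $e$-cover of~$t$.
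\end{example}

Subterms of covers yield covers, and every variable and every tree
yields a cover.  Moreover, covers can be substituted into each other.
\begin{equation}
  \label{eq:subst}
  \parbox{0.85\linewidth}{If $(P,\theta)$~and~$(R,\theta)$ are
    $e$-covers and~$R\theta = x\theta$, then $(P[x \gets R],\theta)$ is
    an $e$-cover of~$P\theta$.}
\end{equation}
Indeed, a nonvariable subterm of~$P[x \gets R]$ is a subterm of~$R$ or
has the form~$S[x \gets R]$ for a nonvariable subterm~$S$ of~$P$.  In
the latter case it has the same value under~$\theta$ as~$S$, and all
tests that hold in~$S$ still hold in it.

The next lemma says that in a cover only the disequalities remain to be
checked.

\begin{lemma}
  \label{lm:transfer}
  Let $(P,\theta)$ be an $E$-cover, and let $\eta$ be an assignment with
  $\sta(x\eta) = \sta(x\theta)$ for all variables~$x$ of~$P$.  Suppose
  that $\eqp(S\eta) \subseteq \eqp(S\theta)$ for all nonvariable
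  subterms~$S$ of~$P$.  Then $\sta(S\eta) = \sta(S\theta)$ for all
  subterms~$S$ of~$P$.
\end{lemma}

\begin{proof}
  We use induction on~$S$.  If $S$ is not a variable, then the tests
  of~$E(S\theta)$ hold in~$S$ and hence in~$S\eta$.  The tests
  of~$N(S\theta)$ fail in~$S\theta$ and hence in~$S\eta$.  So the rule
  fixed for~$S\theta$ applies to~$S\eta$.
\end{proof}

We now show that overlapping equalities form clusters of bounded size.
The argument is the usual unification on shared terms.  We set
\[ B = (2c)^{2\ell+2} \qquad \text{and} \qquad B' = (c+1) B \enspace. \]

\begin{lemma}
  \label{lm:cover}
  Let $e$ be a $(2\ell+1)$-bounded selection and $t$ be a tree.
  \begin{enumerate}
  \item There is an $e$-cover~$(P,\theta)$ of~$t$ such that $P$~is not a
    variable and~$\he(P) < B$.
  \item For every~$z \in \pos(t)$ there is an $e$-cover~$(P,\theta)$
    of~$t$ such that every~$zw \in \pos(t)$ with~$w \in W$ is a
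    nonvariable position of~$P$, and $\he(P|_z) \leq B'$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For the first item, we show by induction on~$j$ that every
  tree~$t = \sigma(t_1,\dotsc,t_k)$ of load at most~$j$ has a
  nonvariable $e$-cover with at most~$(2c)^{j+1}$ distinct subterms.
  If $t$~is not heavy, then we take~$\sigma(x_1,\dotsc,x_k)$ with
  $x_i\theta = t_i$, where equal subtrees~$t_i$ receive the same
  variable.  This term has at most $m+1 \leq c$ subterms.

  Let $t$ be heavy, so its proper subtrees have load at most~$j-1$.  We
  modify a term~$P = \sigma(P_1,\dotsc,P_k)$ in which each
  $(P_i,\theta)$ is an $e$-cover of~$t_i$, starting with variables~$P_i$.
  All modifications are substitutions as in~\eqref{eq:subst}, so they
  maintain this property.  First we visit the positions
  $u \in W \cap \pos(t)$ other than~$\varepsilon$ in order of increasing
  length.  The parent of~$u$ is then a nonvariable position of~$P$,
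  so~$u \in \pos(P)$.  If $P|_u$ is a variable~$x$, then we substitute
  for~$x$ the cover of~$t|_u$ provided by the induction hypothesis,
  written in fresh variables.  This increases the number of distinct
  subterms by at most~$(2c)^j$.  Afterwards
  $W \cap \pos(t) \subseteq \pos(P)$, and $P$~has at most
  $c + c(2c)^j \leq (2c)^{j+1}$ distinct subterms.

  Now suppose that $P|_p \neq P|_{p'}$ for some~$(p,p') \in e(t)$.  The
  two terms have the same value under~$\theta$.  Hence, at a shortest
  position where their labels differ, one has a variable~$x$ and the
  other has a subterm~$R \neq x$ with~$R\theta = x\theta$.  By comparing
  heights, $x$~does not occur in~$R$.  We replace~$P$
  by~$P[x \gets R]$.  Every subterm of the new term is the image of a
  subterm of the old one, and $x$~and~$R$ have the same image.  So the
  number of distinct subterms decreases.  After finitely many such steps
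  all tests of~$e(t)$ hold in~$P$, and $(P,\theta)$ is the desired
  cover.

  For the second item, to \emph{expand} a variable~$x$ means to
  substitute for it a cover of~$x\theta$ from the first item, written in
  fresh variables.  We start with a single variable of value~$t$.  As
  long as~$z \notin \pos(P)$, we expand the variable that occurs at a
  proper prefix of~$z$.  At the end we have~$\he(P|_z) < B$.  Then we
  visit the positions~$zw \in \pos(t)$ with~$w \in W$ in order of
  increasing length and expand every variable that we meet.  Each of
  these at most $c$~expansions increases~$\he(P|_z)$ by less than~$B$.
\end{proof}

Pumping lemmas for automata with disequality tests are
known~\cite{cccdj94,cj03,dcc95,gg13}.  We need a version that keeps the
top of the tree intact, so we give a proof.  As in~\cite{mnp23}, we use
\textsc{Ramsey}'s theorem to make the outcomes of tests between the
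members of a sequence of trees uniform.  The following finite version
suffices.

\begin{theorem}[see~\cite{gg55,ramsey}]
  \label{thm:ramsey}
  If the two-element subsets of a set with $3 \cdot \kappa!$~elements
  are colored with $\kappa$~colors, then there are three elements whose
  three two-element subsets have the same color.
\end{theorem}

Let $W'$ be the set of words over~$[m]$ of length at most~$2hB$.  We set
\[ \kappa = |Q| \cdot 2^{c^2} \cdot 2^{c |W'|} \qquad \text{and} \qquad
  K = 3 \cdot \kappa! \cdot hB \enspace. \]

\begin{lemma}
  \label{lm:pump}
  Every tree~$r$ with~$\he(r) > K$ is an instance of a deep term~$G$
  that contains a variable~$y$ and no other variable, such that
  $\sta(G[s]) = \sta(r)$ for infinitely many trees~$s$.
\end{lemma}

\begin{proof}
  Let $M = 3 \cdot \kappa! \cdot h$ and~$r_0 = r$.  For~$i < M$ we cover
  the tree~$r_i$ by the first item of Lemma~\ref{lm:cover} with~$e = E$.
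  We keep one variable whose value has maximal height, rename it~$y$,
  call its value~$r_{i+1}$, and replace all other variables by their
  values.  Such a variable exists, because inductively
  $\he(r_i) \geq \he(r) - iB \geq B$.  We obtain terms~$U_i \neq y$ that
  contain~$y$ such that $\he(U_i) < B$ and~$r_i = U_i[r_{i+1}]$.  Let
  $U_{i,j} = U_i[U_{i+1}[\dotsm U_{j-1} \dotsm]]$ for~$i < j$
  and~$U_{i,i} = y$.  By~\eqref{eq:subst}, the term~$U_{i,j}$
  with~$y \mapsto r_j$ is an $E$-cover of~$r_i$.  All occurrences of~$y$
  in it have depth at least~$j-i$.

  We color each pair~$i < j$ from~$\{h,2h,\dotsc,M\}$ by the triple
  consisting of $\sta(r_i)$, $\eqp(r_i)$, and
  \[ \bigl\{ (w,v) \in W \times W' \bigm| w \in \pos(r_i),\;
    v \in \pos(r_{j-h}),\; r_i|_w = r_{j-h}|_v \bigr\} \enspace. \]
  Theorem~\ref{thm:ramsey} yields~$i < j < k$ whose three pairs have the
  same color.  In particular, $\sta(r_i) = \sta(r_j)$
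  and~$\eqp(r_i) = \eqp(r_j)$.  If $r_i|_w = r_{j-h}|_v$ with
  $(w,v) \in W \times W'$, then the colors of the other two pairs give
  $r_i|_w = r_{k-h}|_v = r_j|_w$.  Thus, for all such~$(w,v)$,
  \begin{equation}
    \label{eq:junction}
    r_i|_w = r_{j-h}|_v \quad \text{implies} \quad r_i|_w = r_j|_w
    \enspace.
  \end{equation}
  Let $D = U_{i,j}$, which is deep.  We define $s_0 = r_j$ and
  $s_{n+1} = D[s_n]$, so~$s_1 = r_i$.  The heights of these trees
  increase strictly.  Every ground subterm of~$D$ is a proper subtree
  of~$s_1$, so no~$s_n$ with~$n \geq 1$ is a subterm of~$D$.  We claim
  that
  \begin{equation}
    \label{eq:claim}
    \eqp(S[s_n]) \subseteq \eqp(S[r_j]) \qquad
    \text{for all $n \geq 1$ and all nonvariable subterms $S$ of~$D$.}
  \end{equation}
  First let $n = 1$ and~$(p,p') \in \eqp(S[r_i])$.  Each of $p$~and~$p'$
  is a position of~$S$ or has the form~$uw$ with $S|_u = y$ and
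  $w \in W \setminus \{\varepsilon\}$.  Up to symmetry, there are three
  cases.
  \begin{enumerate}
  \item If both are positions of~$S$, then $S|_p = S|_{p'}$ by
    Lemma~\ref{lm:generic}, since $r_i$~is not a subterm of~$S$.
  \item If $p = uw$ and~$p' = u'w'$ both have the second form, then
    $(w,w') \in \eqp(r_i) = \eqp(r_j)$.
  \item Let $p = uw$ have the second form and let~$p' \in \pos(S)$.
    Since $r_i|_w$ is shorter than~$r_i$, the term~$S|_{p'}$ is ground
    and equals~$r_i|_w$.  Since $S$~contains~$y$, we have
    $S = S'[U_{l+1,j}]$ for some~$i \leq l < j$ and a nonvariable
    subterm~$S'$ of~$U_l$.  Then~$j - l \leq |u| < h$.  The
    tree~$S[r_j]$ occurs in~$r_l$ at depth less than~$B$, and
    $r_l$~occurs in~$r_{j-h}$ at depth at most~$(h-1)B$.  Hence
    $S|_{p'} = r_{j-h}|_v$ for some~$v \in W'$, and
    \eqref{eq:junction}~yields $r_j|_w = r_i|_w = S|_{p'}$.
  \end{enumerate}
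  In each case~$(p,p') \in \eqp(S[r_j])$.  Now let~$n \geq 2$.  The
  term~$S[D]$ is deep and its ground subterms are subterms of~$D$, so
  $y \mapsto s_{n-1}$ is generic for it.  By~\eqref{eq:deep} we obtain
  $\eqp(S[s_n]) = \eqp(S[D]) \subseteq \eqp(S[s_1])$, and
  \eqref{eq:claim}~follows from the case~$n = 1$.

  By~\eqref{eq:claim} and Lemma~\ref{lm:transfer},
  $\sta(s_n) = \sta(r_j)$ implies~$\sta(s_{n+1}) = \sta(r_i)$.  So
  all~$s_n$ reach the state~$\sta(r_i)$.  Finally, let
  $G = U_{0,i}[D]$.  This term is deep and~$r = G[r_j]$.  For all but
  finitely many~$n$, the assignment~$y \mapsto s_n$ is generic for~$G$.
  For these~$n$ and every subterm~$S$ of~$U_{0,i}$,
  \eqref{eq:deep}~gives
  $\eqp(S[s_{n+1}]) = \eqp(S[D]) \subseteq \eqp(S[r_i])$.
  Lemma~\ref{lm:transfer} for the cover~$U_{0,i}$ now shows that
  $G[s_n] = U_{0,i}[s_{n+1}]$ reaches~$\sta(r)$.
\end{proof}

\section{The Decision Procedure}
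\label{sec:decision}
This section proves our main result.

\begin{theorem}
  \label{thm:main}
  It is decidable in elementary time whether the language of a given DRA
  is regular.  If it is, then an equivalent DTA can be constructed in
  elementary time.
\end{theorem}

We assign to every tree one of boundedly many \emph{profiles}, and we
show that trees with the same profile are equivalent if $L(A)$~is
regular.  The proof has three steps.  First, we pump all large subtrees
near a given position simultaneously.  Second, we determine how the
tests above this position react if the copies elsewhere are not pumped
along.  Third, we observe that a DTA cannot notice the difference.  It
then only remains to compare~$A$ with finitely many DTA.

The \emph{components} of a tree~$s$ are its subtrees~$s|_w$ with
$w \in W \cap \pos(s)$.  Components of similar height may be tied
together by equalities, so we separate the small ones from the large
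ones at a gap.  Let $k_j = K + jB'$.  There are at most~$c$ components,
so there is a least~$j \in \{0,\dotsc,c\}$ such that no component has
its height in the interval~$(k_j,k_{j+1}]$.  We call~$k_j$ the
\emph{threshold} of~$s$.  A component is \emph{small} if its height is
at most the threshold, and \emph{large} otherwise.

\begin{definition}
  The \emph{profile} of a tree~$s$ consists of $\sta(s)$, $\eqp(s)$, and
  the partial mapping that sends~$w \in W$ to~$s|_w$ if this is a small
  component.  For~$n \in \N$, a tree~$s^+$ is an \emph{$n$-enlargement}
  of~$s$ if $\sta(s^+) = \sta(s)$, $\eqp(s^+) = \eqp(s)$, and
  \begin{itemize}
  \item $s^+|_w = s|_w$ for every small component~$s|_w$, and
  \item $\he(s^+|_w) > n$ for every large component~$s|_w$.
  \end{itemize}
\end{definition}

Trees with the same profile have the same $n$-enlargements.  If
$\tau$~is the number of trees of height at most~$K + cB'$, then the
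number of profiles is at most
\[ \beta(A) = |Q| \cdot 2^{c^2} \cdot (\tau+1)^c \enspace, \]
which is elementary in the size of~$A$.

\begin{lemma}
  \label{lm:template}
  Let $e$ be a $2\ell$-bounded selection, $t$~be a tree,
  $z \in \pos(t)$, and~$s = t|_z$.  There are a term~$V$ and an infinite
  set~$Y_y$ of trees for each of its variables~$y$ such that the
  following holds for every assignment~$\eta$ that is generic for~$V$
  and satisfies~$y\eta \in Y_y$ for all these~$y$.
  \begin{enumerate}
  \item Every prefix~$u$ of~$z$ is a nonvariable position of~$V$, and
    $e(t|_u) \subseteq \eqp(V\eta|_u) \subseteq \eqp(t|_u)$.
  \item If $v$ is a prefix of~$z$ or a child of such a prefix, then
    $\sta(V\eta|_v) = \sta(t|_v)$.
  \item The tree~$V\eta|_z$ has the pattern of~$s$.  Its component
    at~$w$ equals~$s|_w$ if $s|_w$~is small, and it has some~$y\eta$ as
    a subtree if $s|_w$~is large.
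  \end{enumerate}
  In particular, every tree has an $n$-enlargement for every~$n \in \N$.
\end{lemma}

\begin{proof}
  We add all tests of~$\eqp(s)$ to~$e(s)$.  The subtrees along a path
  are pairwise distinct, so the new selection is $(2\ell+1)$-bounded.
  Let $(P,\theta)$ be a cover for it as in the second item of
  Lemma~\ref{lm:cover}, and let $k$~be the threshold of~$s$.  We call a
  variable~$x$ \emph{active} if it occurs in~$P|_z$
  and~$\he(x\theta) > k$.  Since~$k \geq K$, Lemma~\ref{lm:pump} yields
  for every active~$x$ a deep term~$G_x$ in a variable~$y_x$ of its own,
  of which $x\theta$~is an instance, and an infinite set~$Y_{y_x}$ with
  $\sta(G_x[r]) = \sta(x\theta)$ for all~$r \in Y_{y_x}$.  For a
  subterm~$S$ of~$P$, we obtain~$S^*$ by replacing every active
  variable~$x$ by~$G_x$ and every other variable~$x$ by~$x\theta$.
  Let~$V = P^*$.

  Every~$S^*$ is a deep subterm of~$V$ and has the instance~$S\theta$.
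  Hence \eqref{eq:deep}~gives
  \[ \eqp(S) \subseteq \eqp(S^*) = \eqp(S^*\eta) \subseteq \eqp(S\theta)
    \enspace. \]
  Since $(P,\theta)$ is a cover, this proves the first item.
  Lemma~\ref{lm:transfer} for the assignment~$x \mapsto x^*\eta$ proves
  the second item.  For~$S = P|_z$ we have $\eqp(S) = \eqp(s)$, because
  $W \cap \pos(s) \subseteq \pos(S)$ and all tests of~$\eqp(s)$ were
  selected.  So $V\eta|_z$ has the pattern of~$s$.  If $s|_w$ is small,
  then $P|_{zw}$ contains no active variable, and hence
  $V|_{zw} = s|_w$.  If $s|_w$ is large, then $\he(s|_w) > k + B'$,
  whereas~$\he(P|_{zw}) \leq B'$.  Thus $P|_{zw}$ contains an active
  variable, which proves the third item.

  For the last statement, take $e = E$ and~$z = \varepsilon$, remove all
  trees of height at most~$n$ from the sets~$Y_y$, and choose~$\eta$ by
  Lemma~\ref{lm:generic}.
\end{proof}

Next, we describe the effect of enlarging a single occurrence of a
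subtree.

\begin{lemma}
  \label{lm:marked}
  Let $t$ be a tree, $z \in \pos(t)$, and $t' = t[s']_z$ for a tree~$s'$
  with~$\eqp(s') = \eqp(t|_z)$.  Let $H \subseteq W \cap \pos(s')$
  with~$\varepsilon \in H$.  Suppose that $\he(s'|_w) > \he(t)$ for
  all~$w \in H$, and that $s'|_w = t|_{zw}$ for all other
  $w \in W \cap \pos(s')$.  Call a word \emph{marked} if it is a prefix
  of~$z$ or has the form~$zw$ with~$w \in H$.  Then the following are
  equivalent for every proper prefix~$u$ of~$z$ and every
  test~$(p,p') \in W^2$.
  \begin{itemize}
  \item The test holds in~$t'|_u$.
  \item The test holds in~$t|_u$, and both or neither of $up$~and~$up'$
    are marked.
  \end{itemize}
\end{lemma}

\begin{proof}
  Each of $up$~and~$up'$ is parallel to~$z$, is a prefix of~$z$, or has
  the form~$zw$ with~$w \in W$.  So it is a position of~$t$ if and only
  if it is a position of~$t'$, and we may assume that both are
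  positions.  If such a position is unmarked, then $t$~and~$t'$ have the
  same subtree there.  If it is marked, then the subtree of~$t'$ there
  is taller than~$t$.  This settles the cases in which at most one of
  the two is marked.  If both are marked, then both lie below~$z$,
  because they are parallel and no prefix of~$z$ is parallel to a marked
  word.  The statement then follows from~$\eqp(s') = \eqp(t|_z)$.
\end{proof}

We can now prove the bound.

\begin{theorem}
  \label{thm:bound}
  The language~$L(A)$ is regular if and only if any two trees with the
  same profile are equivalent for~$L(A)$.  In this case it is accepted
  by a DTA with at most~$\beta(A)$ states.
\end{theorem}

\begin{proof}
  The condition is sufficient, and yields the bound, by the
  \textsc{Myhill}--\textsc{Nerode} theorem.  Conversely, suppose that a
  DTA accepts~$L = L(A)$, and let $\varphi(r)$ be its state on the
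  tree~$r$.  Let $s$~and~$s'$ have the same profile, and let $C$ be a
  context whose variable is at position~$z$.  If the component of~$s$
  at~$\varepsilon$ is small, then~$s = s'$.  So we may assume that the
  set~$H$ of positions of the large components of~$s$
  contains~$\varepsilon$.  By Lemma~\ref{lm:template}, $s$~and~$s'$ have
  a common $n$-enlargement~$s^+$ for
  $n = \max\{\he(C[s]),\he(C[s'])\}$.  Let $t = C[s]$
  and~$t^+ = C[s^+]$.  By symmetry between $s$~and~$s'$, it suffices to
  prove that $t \in L$ if and only if~$t^+ \in L$.

  We first record the equalities of the runs on $t$~and~$t^+$ in one
  selection.  Let
  \[ e(t|_u) = E(t|_u) \cup E(t^+|_u) \qquad
    \text{for every proper prefix $u$ of~$z$,} \]
  and let $e(r) = E(r)$ for all other trees~$r$.  This is well-defined
  because these trees~$t|_u$ are pairwise distinct.  It is a selection
  because the tests of~$E(t^+|_u)$ hold in~$t|_u$ by
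  Lemma~\ref{lm:marked}.  At most~$\ell$ of the sets~$E(t^+|_u)$ contain
  a test that is not a brother test.  So at most~$\ell$ trees are heavy
  for~$e$ but not for~$E$, and each of them occurs at most once on any
  path.  Thus $e$~is $2\ell$-bounded.

  We apply Lemma~\ref{lm:template} to $e$,~$t$, and~$z$ and obtain a
  term~$V$ and sets~$Y_y$.  By passing to infinite subsets, we may
  assume that $\varphi$~is constant on each~$Y_y$.  By
  Lemma~\ref{lm:generic} there are assignments $\eta_1$~and~$\eta_2$
  with values in these sets that are generic for~$V$, and such that all
  values of~$\eta_2$ are taller than~$V\eta_1$.  We define
  \[ t_1 = V\eta_1 \qquad \text{and} \qquad
    t_2 = t_1 \bigl[ V\eta_2|_z \bigr]_z \enspace. \]
  In both trees every occurrence of a variable~$y$ in~$V$ is replaced by
  a member of~$Y_y$.  Hence $\varphi(t_1) = \varphi(t_2)$, and so
  $t_1 \in L$ if and only if~$t_2 \in L$.  Moreover,
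  $\sta(t_1) = \sta(t)$ by Lemma~\ref{lm:template}.  It remains to show
  that~$\sta(t_2) = \sta(t^+)$.

  We prove $\sta(t_2|_u) = \sta(t^+|_u)$ for all prefixes~$u$ of~$z$,
  from the longest to the shortest.  For~$u = z$, both states
  equal~$\sta(s)$.  Let $u$ be a proper prefix of~$z$.  We check that
  the rule fixed for~$t^+|_u$ applies to~$t_2|_u$.  By the third item of
  Lemma~\ref{lm:template}, we may use Lemma~\ref{lm:marked} for the
  pair~$(t_1,t_2)$ with the same set~$H$, and thus with the same marked
  words, as for the pair~$(t,t^+)$.  Call a test~$(p,p')$
  \emph{balanced} if both or neither of $up$~and~$up'$ are marked.
  \begin{enumerate}
  \item The trees $t_2$~and~$t^+$ have the same states at the children
    of~$u$.  For the child that is a prefix of~$z$, this is the
    induction hypothesis.  For every other child~$v$ we have
    $t_2|_v = t_1|_v$ and~$t^+|_v = t|_v$, so the second item of
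    Lemma~\ref{lm:template} applies.
  \item Every test of~$E(t^+|_u)$ holds in~$t^+|_u$ and is therefore
    balanced.  It belongs to~$e(t|_u)$, so it holds in~$t_1|_u$ by the
    first item of Lemma~\ref{lm:template}.  Hence it holds in~$t_2|_u$.
  \item A test of~$A$ that holds in~$t_2|_u$ is balanced and holds
    in~$t_1|_u$.  By the first item of Lemma~\ref{lm:template} it holds
    in~$t|_u$, and hence in~$t^+|_u$.  So no test of~$N(t^+|_u)$ holds
    in~$t_2|_u$.
  \end{enumerate}
  Thus the rule applies, which completes the induction.
\end{proof}

To turn the bound into an algorithm, we need an emptiness test.
Emptiness of deterministic generalized reduction automata was shown to
be decidable in~\cite{cccdj94}.  In the appendix we derive the following
version from Lemma~\ref{lm:cover} and the emptiness test
of~\cite{cggr16,gg13}.

\begin{restatable}{lemma}{lmempty}
  \label{lm:empty}
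  It is decidable in elementary time whether the language of a given DRA
  is empty.
\end{restatable}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We compute~$\beta(A)$ and enumerate all DTA over~$\Sigma$ with at
  most~$\beta(A)$ states.  For each of them, the product construction
  yields a DRA for the symmetric difference of its language and~$L(A)$,
  which we test for emptiness by Lemma~\ref{lm:empty}.  By
  Theorem~\ref{thm:bound}, $L(A)$~is regular if and only if one of these
  differences is empty.  The number of candidates and the time spent on
  each of them are elementary.
\end{proof}

The trees that encompass a given term are accepted by a deterministic
reduction automaton~\cite{dcc95}, and automata that only use brother
tests can be made deterministic~\cite{bt92}.  Both constructions are
effective, so we obtain the following consequence.

\begin{corollary}
  Regularity is decidable for \textsc{Boolean} combinations of regular
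  tree languages, languages of automata with tests between brothers, and
  sets of trees that encompass a given term.
\end{corollary}

\section{Regular Separability}
Two tree languages are \emph{regularly separable} if some regular tree
language contains one of them and is disjoint from the other.  A
language is regular if and only if it is regularly separable from its
complement, so it is natural to ask whether Theorem~\ref{thm:main}
extends to separability.  As for visibly pushdown
languages~\cite{kop16}, the answer is negative.

\begin{theorem}
  \label{thm:sep}
  It is undecidable whether the languages of two given DRA are regularly
  separable.  This holds even if $\ell = 1$ and every rule with an
  equality test, including a brother test, increases the level.
\end{theorem}

The undecidability proof for nondeterministic reduction automata
in~\cite{jrv08} exploits that equal subtrees can carry different runs.
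This is impossible in a DRA.  Instead we use subtrees that differ only
in some padding, which a given separator cannot tell apart.

\begin{proof}
  We consider deterministic two-counter machines that start in a
  nonhalting instruction~$i_0$ with both counters zero and have two
  halting instructions $\mathsf{acc}$~and~$\mathsf{rej}$.  Since these
  machines simulate \textsc{Turing} machines~\cite{minsky}, no decidable
  set contains all machines that reach~$\mathsf{acc}$ and none that
  reach~$\mathsf{rej}$.  Given a machine, we construct DRA for languages
  $L_1$~and~$L_2$ that are not regularly separable in the first case and
  are regularly separable in the second.

  The alphabet has a constant~$\alpha$, unary symbols $\gamma$,
  $\mathsf s$, $\mathsf z$, and~$\#$, and a symbol~$f_i$ of rank~$4$ for
  every instruction~$i$.  A tree \emph{encodes} the
  configuration~$(i,n_1,n_2)$ if it has the form
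  $f_i(\mathsf s^{n_1}(\mathsf z(\pi_1)), \mathsf s^{n_2}(\mathsf
  z(\pi_2)), t_3, t_4)$ for arbitrary trees $\pi_1,\pi_2,t_3,t_4$.  A
  tree~$t$ is \emph{correct} if $t(\varepsilon) = f_i$ for a nonhalting
  instruction~$i$ and the following holds, where $a \in \{1,2\}$ is the
  counter on which $i$~acts and $b$~is the other counter.
  \begin{itemize}
  \item We have $t|_3 = t|_4$ and~$t|_{3b} = t|_b$.
  \item If $i$ increments and continues with~$j$, then $t(3) = f_j$,
    $t(3a) = \mathsf s$, and~$t|_{3a1} = t|_a$.
  \item If $i$ continues with~$j$ on zero and otherwise decrements and
    continues with~$j'$, then either $t(a) = \mathsf z$, $t(3) = f_j$,
    and~$t|_{3a} = t|_a$, or else $t(a) = \mathsf s$, $t(3) = f_{j'}$,
    and~$t|_{3a} = t|_{a1}$.
  \end{itemize}
  If a correct tree encodes a configuration, then its third and fourth
  subtrees encode the next one.  A tree is \emph{clean} if none of its
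  subtrees is correct, and it is \emph{prime} if it is correct and its
  proper subtrees are clean.  A tree~$t$ is \emph{good} if
  $t(\varepsilon) = f_{\mathsf{acc}}$, or if $t(\varepsilon) = f_i$ for
  a nonhalting~$i$, the tree~$t|_3$ is good, and $t|_4$~is prime or has
  the root label~$f_{\mathsf{acc}}$.  We let
  \begin{align*}
    L_1 &= \{ \#(t) \mid t \text{ is good} \} \enspace, \\
    L_2 &= \{ \#(t) \mid t \text{ contains no } \#,
          \text{ is correct, and encodes } (i_0,0,0) \} \enspace.
  \end{align*}

  Once the labels at the positions of length at most~$2$ are known,
  correctness is either excluded or a conjunction of three tests.  Both
  DRA store these labels in their states.  The DRA for~$L_2$ performs
  the three tests at a lowest symbol~$\#$, moves to level~$1$, and
  rejects if any further symbol follows.  The DRA for~$L_1$ also stores
  whether the tree is clean, whether it is prime, whether it is good,
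  and whether it is in~$L_1$.  The states of clean trees have level~$0$
  and all others have level~$1$.  Tests are only needed if all direct
  subtrees are clean and the labels permit correctness.  Then one rule
  with the three equalities declares the tree prime, and three rules
  with one disequality each declare it clean.  Both automata have the
  required form.

  Suppose that the machine halts, and let $(i_k,n_k,n'_k)$
  for~$0 \leq k \leq J$ be its computation.  First let
  $i_J = \mathsf{acc}$.  With $\langle n \rangle = \mathsf s^n(\mathsf
  z(y))$ we define the terms
  \[ T_J = f_{i_J}\bigl(\langle n_J \rangle, \langle n'_J \rangle,
    \alpha, \alpha \bigr) \quad \text{and} \quad
    T_k = f_{i_k}\bigl(\langle n_k \rangle, \langle n'_k \rangle,
    T_{k+1}, T_{k+1} \bigr) \quad \text{for } k < J \enspace. \]
  Given a DTA, we choose an infinite set~$Y$ of trees~$\gamma^n(\alpha)$
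  on which it reaches the same state.  A \emph{filling} of a term
  replaces the occurrences of~$y$ independently by members of~$Y$.  The
  DTA reaches the same state on all fillings of~$\#(T_0)$.  A filling
  that uses only one member of~$Y$ is in~$L_2$.  For~$k < J$, let $r$ be
  a filling of~$T_{k+1}$ by pairwise distinct trees.  Then $r$~is clean,
  because the third and the fourth subtree differ below every nonhalting
  instruction.  Hence $T_k$ has a prime filling: we use~$r$ for both
  copies of~$T_{k+1}$ and fill each of the two counters as the
  corresponding counter of~$r$.  By downward induction on~$k$,
  every~$T_k$ has a good filling.  So some filling of~$\#(T_0)$ is
  in~$L_1$, and the DTA does not separate the two languages.

  Now let $i_J = \mathsf{rej}$.  We write~$t \approx_d t'$ if
  $t$~and~$t'$ have the same positions of length at most~$d$ with the
  same labels.  Let~$d = 2J+2$.  The set of all trees that are
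  $\approx_{d+1}$-related to a member of~$L_2$ is regular and
  contains~$L_2$.  Suppose that it contains~$\#(t)$ for a good tree~$t$,
  and let $t_k = t|_{3^k}$, where $3^k$~is the word of $k$~letters~$3$.
  We show by induction on~$k \leq J$ that $t_k$ is good and
  encodes~$(i_k,n_k,n'_k)$, and that for~$k < J$ we have
  $t_k \approx_{d-k} r$ for some correct tree~$r$.  This holds
  for~$k = 0$.  Assume it for some~$k < J$.  All counter values are at
  most~$J$ and~$d - k > J+2$.  Hence $r$ encodes the same configuration
  as~$t_k$, and both $t_k|_3$~and~$t_k|_4$ encode the next one.
  Moreover, $t_{k+1} = t_k|_3$ is good and
  \[ t_{k+1} \approx_{d-k-1} r|_3 = r|_4 \approx_{d-k-1} t_k|_4
    \enspace. \]
  If~$k+1 < J$, then $t_k|_4$ is correct because $t_k$~is good.  This
  completes the induction.  Thus $t_J$ is good and has the root
  label~$f_{\mathsf{rej}}$, which is impossible.  Hence the regular set
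  above is disjoint from~$L_1$.
\end{proof}

\appendix
\section*{Appendix}

We use the tree automata with hom-equality and arbitrary disequality
constraints of~\cite{cggr16,gg13}, whose equality constraints we write
as repeated variables.  Such an automaton is a finite set of
productions~$P \xrightarrow{N} q$, where $P$~is a nonvariable term,
every variable~$x$ of~$P$ carries a state~$q_x$, $N$~is a finite set of
tests, and $q$~is a state.  The production \emph{generates}~$P\theta$
in~$q$ if every~$x\theta$ is generated in~$q_x$ and no test of~$N$ holds
in~$P\theta$.  The convention for tests with a missing position is
immaterial here, since the positions of bounded length can be stored in
the states at elementary cost.

\begin{theorem}[see~\cite{cggr16,gg13}]
  \label{thm:homempty}
  It is decidable in elementary time whether a given automaton of this
  kind generates some tree in a given state.
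\end{theorem}

\lmempty*
\begin{proof}
  Let $A$ be a DRA and $B$ be as in Section~\ref{sec:pumping}.  We
  consider all nonvariable terms~$P$ with~$\he(P) < B$, up to renaming
  of variables.  For each of them we consider all ways to choose a
  state~$q_S$ for every subterm~$S$ and, for every nonvariable
  subterm~$S = \sigma(S_1,\dotsc,S_k)$, a rule
  \[ \sigma(q_{S_1},\dotsc,q_{S_k}) \xrightarrow{E_S,\,N_S} q_S \]
  of~$A$ such that all tests of~$E_S$ hold in the term~$S$.  For every
  such choice we create the production~$P \xrightarrow{N} q_P$, where
  $N$~consists of the tests~$(up,up')$ for all nonvariable positions~$u$
  of~$P$ and all~$(p,p') \in N_{P|_u}$.  The number and the size of
  these productions are elementary.

  Suppose that every~$x\theta$ reaches~$q_x$ in~$A$ and that no test
  of~$N$ holds in~$P\theta$.  Then $S\theta$ reaches~$q_S$ for every
  subterm~$S$ of~$P$, by induction on~$S$.  Hence every tree generated
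  in~$q$ reaches~$q$.  Conversely, every tree~$t$ has a nonvariable
  $E$-cover~$(P,\theta)$ with~$\he(P) < B$ by Lemma~\ref{lm:cover}.  We
  choose $q_S = \sta(S\theta)$ and the rules fixed for the
  trees~$S\theta$.  The values of the variables are proper subtrees
  of~$t$, so by induction on the height this production generates~$t$
  in~$\sta(t)$.  Thus $L(A)$ is the set of trees generated in a final
  state, and Theorem~\ref{thm:homempty} applies.
\end{proof}

\end{document}
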